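\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{co}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\op}{\operatorname{op}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Calder\'on-Zygmund capacities comparable to analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth odd kernel $K$ of homogeneity $-1$ in the plane has an associated capacity $\gamma_K$, defined by means of distributions with linear growth and bounded potential. We prove that $\gamma_K$ is comparable to analytic capacity if and only if the symmetrization of $K$ dominates Menger curvature after integration against every smooth density, and if and only if the null sets of $\gamma_K$ are invariant under linear maps. These kernels form an open set. The proof goes through a comparison theorem for two kernels, which holds in all dimensions.
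\end{abstract}
\vspace{1cm}

Let $E$ be a compact subset of the plane. Its analytic capacity $\gamma(E)$ is the largest value of $|f'(\infty)|$ among the functions which are analytic off $E$ and bounded by $1$. Equivalently, it is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ on $E$ whose Cauchy potential $\frac1z*T$ is bounded by $1$. Tolsa's geometric description of $\gamma$ \cite{semiad} rests on Melnikov's observation \cite{me} that the symmetrization of $1/z$ is the square of Menger curvature.

Any other kernel of homogeneity $-1$ gives a capacity by the same recipe. Chousionis, Mateu, Prat and Tolsa \cite{cap} proved that the capacity of $(x_1^{2n-1},x_2^{2n-1})/|x|^{2n}$ is comparable to $\gamma$, and deduced from an example of Huovinen \cite{huovinen} that the capacity of $x_1x_2^2/|x|^4$ is not. They asked for a characterization of the kernels for which comparability holds. Since then, further individual kernels have been understood. Jaye and Nazarov \cite{jn} found a purely unrectifiable set on which the operator with kernel $\bar z/z^2$ is bounded (see also \cite{mp}). Chunaev \cite{ch} and Chunaev, Mateu and Tolsa \cite{cmt1,cmt2} showed that $x_1^3/|x|^4+t\,x_1/|x|^2$ controls the Cauchy transform in certain ranges of $t$, including some where its symmetrization changes sign. To our knowledge, no necessary and sufficient condition has been given. We give one in this paper.

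Let $0<s<d$. By a \emph{kernel of degree $-s$} we mean an odd $\mathcal C^\infty$ map $K:\R^d\setminus\{0\}\to\R^m$ such that $K(tx)=t^{-s}K(x)$ for $t>0$. The associated singular integral operator is denoted by $S_K$. For a distribution $T$, let $G(T)$ be the least constant such that
$$
|\langle T,\vphi\rangle|\le G(T)\,r^{s+1}\|\nabla\vphi\|_\infty
$$
whenever $\vphi$ is a test function supported on a ball of radius $r$. For a compact set $E\subset\R^d$ we put
$$
\gamma_K(E)=\sup|\langle T,1\rangle|,
$$
where $T$ ranges over the real distributions supported on $E$ with $\|K*T\|_\infty\le1$ and $G(T)\le1$. As in \cite{mpv}, the growth condition is part of the definition. It is redundant when $s=d-1$ and $\widehat K$ has no zeros, which covers the Cauchy kernel and the vectorial kernels of \cite{cap}. See Section \ref{secdef}.

Let $\PP$ be the set of non-negative functions in $\mathcal C_0^\infty(\R^d)$. In the plane, write $c(z_1,z_2,z_3)$ for the inverse of the circumradius of a triple, and
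\begin{multline*}
p_K(z_1,z_2,z_3)=K(z_1-z_2)\cdot K(z_1-z_3)\\+K(z_2-z_1)\cdot K(z_2-z_3)+K(z_3-z_1)\cdot K(z_3-z_2).
\end{multline*}
For $\rho\in\PP$, the integrals of $c^2$ and $p_K$ against $\rho(z_1)\rho(z_2)\rho(z_3)$ are denoted by $c^2(\rho)$ and $p_K(\rho)$.

\begin{teo}\label{main}
Let $K\not\equiv0$ be a kernel of degree $-1$ in the plane. The following statements are equivalent.
\begin{itemize}
\item[(a)] There is $C$ such that $C^{-1}\gamma(E)\le\gamma_K(E)\le C\gamma(E)$ for all compact $E$.
\item[(b)] $\gamma_K(E)=0$ whenever $\gamma(E)=0$.
\item[(c)] $\gamma_K(AE)=0$ whenever $\gamma_K(E)=0$ and $A$ is an invertible linear map.
\item[(d)] If $\mu$ is a compactly supported measure with linear growth and $S_K$ is bounded on $L^2(\mu)$, then so is the Cauchy transform.
\item[(e)] There is $C$ such that $c^2(\rho)\le C\,p_K(\rho)$ for all $\rho\in\PP$.
\end{itemize}
The kernels with $m$ components which satisfy these conditions form an open set for the $\mathcal C^2$ norm on the unit circle.
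\end{teo}

The sufficient conditions listed in \cite[Section 6]{cap} include the pointwise comparability of $p_K$ and $c^2$. Condition (e) is an integrated form of this, with no growth assumption and no error term, and it turns out to be necessary as well. Integrated inequalities with an error term were used in \cite{cmt1,cmt2}, where the perturbation argument behind the openness also originates. Condition (c) gives a converse to the affine and bilipschitz invariance of $\gamma$ \cite{semiad,bilip}: up to comparability, analytic capacity is the only capacity of this type whose null sets are affinely invariant.

Our second main result concerns all dimensions and homogeneities, where curvature is not available. Its place is taken by the energy
$$
\EE_K(\rho)=\int|K*\rho|^2\,\rho\,dx .
$$

\begin{teo}\label{comparison}
Let $K$ and $L$ be kernels of degree $-s$ in $\R^d$. The following statements are equivalent.
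\begin{itemize}
\item[(i)] There is $B$ such that $\EE_L(\rho)\le B^2\,\EE_K(\rho)$ for all $\rho\in\PP$.
\item[(ii)] There is $A$ such that $\gamma_K(E)\le A\,\gamma_L(E)$ for all compact $E$.
\item[(iii)] $\gamma_K(E)=0$ whenever $\gamma_L(E)=0$.
\item[(iv)] If $\mu$ is compactly supported, $\mu(B(x,r))\le r^s$ for all balls, and $S_K$ is bounded on $L^2(\mu)$, then so is $S_L$.
\end{itemize}
The best constants satisfy $1+A\approx1+B$. Moreover, if $K\not\equiv0$ and the null sets of $\gamma_K$ are invariant under invertible linear maps, then {\rm(i)--(iv)} hold for the Riesz kernel $L=x/|x|^{s+1}$.
\end{teo}

Together with the work of D\k{a}browski and Tolsa \cite{dt,tolsariesz} and Girela-Sarri\'on \cite{girela}, this identifies Lipschitz harmonic capacity among all capacities of codimension one.

\begin{co}\label{codimone}
Let $K\not\equiv 0$ be a kernel of degree $1-d$ in $\R^d$. Then $\gamma_K$ is comparable to Lipschitz harmonic capacity if and only if its null sets are invariant under invertible linear maps.
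\end{co}

Condition (e) can be checked in cases where $p_K$ changes sign. We show that it holds for almost all kernels with two components of the form $P(x)/|x|^4$, with $P$ a cubic form. For instance, the capacity of
\begin{equation}\label{family}
\Big(\frac{x_1^3}{|x|^4}+t\frac{x_1}{|x|^2},\ \frac{x_2^3}{|x|^4}+t\frac{x_2}{|x|^2}\Big)
\end{equation}
is comparable to $\gamma$ exactly when $t\ne-3/4$. We also show that (e) can hold for a kernel supported on an arbitrarily narrow cone.

Two limitations should be stated. First, (e) is an inequality over all densities, and we do not reduce it to a finite test on $K$. Second, \cite{cmpt} and \cite{cap} also ask for which kernels boundedness on $L^2(\Hu|E)$ forces $E$ to be rectifiable. Condition (e) is sufficient for this, but we do not know whether it is necessary.

The paper is arranged as follows. Section \ref{secprelim} collects the tools that we quote and outlines the proof. Section \ref{secsym} contains the symmetrization estimates. In Section \ref{seclocal} we pass from distributions to positive measures, and in Section \ref{seccantor} we construct sets which separate two capacities. The main results are proved in Section \ref{secproof}. Section \ref{secexamples} deals with particular kernels.

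\section{Preliminaries}\label{secprelim}

\subsection{Notation and tools}

Constants may depend on $d$, $s$, the number of components of the kernels, and an upper bound for their $\mathcal C^2$ norms on the unit sphere. This includes the constants implicit in $1+A\approx1+B$. Complex kernels are regarded as $\R^2$-valued.

Fix a radial $\chi\in\PP$ supported on the unit ball, with integral $1$. Put $\chi_r=r^{-d}\chi(\cdot/r)$ and $K^r=\chi_r*K$. For $j=0,1$,
\begin{equation}\label{smooth}
\begin{split}
|\nabla^jK^r(x)|&\le C(r+|x|)^{-s-j},\\
|\nabla^j(K^r-K)(x)|&\le Cr|x|^{-s-j-1}\quad\text{if }|x|\ge r .
\end{split}
\end{equation}
For a finite measure $\nu$, possibly vector valued, set
$$
S_{K,\ve}\nu(x)=\int_{|x-y|>\ve}K(x-y)\,d\nu(y),\qquad S_{K,*}\nu=\sup_{\ve>0}|S_{K,\ve}\nu|,
$$
$$
M\nu(x)=\sup_{r>0}\frac{|\nu|(B(x,r))}{r^s},\qquad U_K\nu=\sup_{r>0}|K^r*\nu|+M\nu .
$$
Balls are open, so $U_K\nu$ is lower semicontinuous. From \eqref{smooth} we get
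\begin{equation}\label{trunc}
|K^r*\nu(x')-S_{K,r}\nu(x)|\le C\,M\nu(x)\quad\text{if }|x-x'|\le r.
\end{equation}
In particular $U_K\nu\approx S_{K,*}\nu+M\nu$.

For a positive measure $\mu$, let $\|S_K\|_\mu$ be the supremum of the $L^2(\mu)$ norms of the operators $f\mapsto S_{K,\ve}(f\mu)$. Taking suprema over the positive measures supported on $E$ with $M\mu\le1$ everywhere, define
$$
\gamma_{K,\op}(E)=\sup\{\|\mu\|:\|S_K\|_\mu\le1\},\qquad
\gamma_{K,+}(E)=\sup\{\|\mu\|:\|K*\mu\|_\infty\le1\}.
$$
For a Borel set we take the supremum over its compact subsets. The capacity $\gamma_{K,\op}$ is subadditive, because restrictions of admissible measures are admissible. It is translation invariant, and is comparable to $r^s$ on balls of radius $r$. Also, $\gamma_{K,+}(E)\le\gamma_K(E)\le C(\diam E)^s$.

We use three theorems of Nazarov, Treil and Volberg. In all of them $\mu$ is positive and compactly supported.

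\smallskip
\noindent\textbf{Weak type} (\cite{ntvweak}, \cite[Chapter 2]{book}). If $M\mu\le1$ and $\|S_K\|_\mu\le1$, then $\mu(\{U_K\nu>\lambda\})\le C\|\nu\|/\lambda$ for every finite measure $\nu$. Hence
\begin{equation}\label{weak}
\gamma_{K,\op}(\{U_K\nu>\lambda\})\le C\|\nu\|/\lambda .
\end{equation}

\noindent\textbf{The $T(1)$ theorem} (\cite[Chapter 9]{book}). If $M\mu\le1$ and
$$\int_Q|S_{K,\ve}(\mu|Q)|^2d\mu\le a^2\mu(Q)$$
for all cubes $Q$ and all $\ve>0$, then $\|S_K\|_\mu\le C(1+a)$.

\smallskip
\noindent\textbf{The $T(b)$ theorem} (\cite{ntv}, in the form of \cite[Section 4.1]{mmt}; see also \cite{fv}). Suppose that
$$
M\mu\le\Lambda,\qquad |b|\le B_1,\qquad\int b\,d\mu=\|\mu\|,\qquad\int S_{K,*}(b\mu)\,d\mu\le B_2\|\mu\| .
$$
There is $c_1>0$, depending only on $B_1$, with the following property. If $\int_H|b|\,d\mu\le c_1\int|b|\,d\mu$, then there is a set $Z$ disjoint from $H$ such that $\mu(Z)\ge c\|\mu\|$ and $\|S_K\|_{\mu|Z}\le C$. Here $c$ and $C$ may depend on $\Lambda$, $B_1$, $B_2$.

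\smallskip
The last theorem is usually stated for scalar kernels. In its proof, $Z$ depends on the kernel only through the set where the maximal singular integral is large. Using the vectorial maximal function there gives one set $Z$ for all the components, as is done for the Riesz kernel in \cite{volberg}.

\subsection{Two comments on the definition of $\gamma_K$}\label{secdef}

Suppose that $s=d-1$ and that $\widehat K$ does not vanish. For a test function $\vphi$ supported on a ball of radius $r$, define $\psi$ by $\widehat\psi=\overline{\widehat K}\,|\widehat K|^{-2}\widehat\vphi$, so that $\vphi=\sum_jK_j*\psi_j$. The function $\psi$ is obtained from $\nabla\vphi$ by smooth homogeneous multipliers of degree $0$, and the components of $\nabla\vphi$ are multiples of Hardy space atoms. Thus $\|\psi\|_1\le C(K)r^d\|\nabla\vphi\|_\infty$, and $G(T)\le C(K)\|K*T\|_\infty$. This is the argument of \cite[Section 3]{cap}.

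For such kernels, therefore, Theorem \ref{main} applies also to the capacity defined without a growth condition. For the other kernels, (e) is still necessary for that larger capacity to be comparable to $\gamma$. By \cite{semiad}, $\gamma_{1/z}\approx\gamma$.

Nothing is lost in Theorem \ref{main} by assuming that $K$ is odd. Let $K$ be smooth and homogeneous of degree $-1$, with $K(e_1)+K(-e_1)\ne0$, say. Let $T$ be admissible for a segment of the horizontal axis. If $\vphi$ vanishes on the axis, cutting it into $O(1/r)$ pieces of size $r$ near the segment gives $\langle T,\vphi\rangle=O(r)$ for all small $r$. So $T=T_0(x_1)\otimes\delta_0(x_2)$. After a convolution in $x_1$ we may suppose that $T_0$ is smooth, and then
$$
K*T(x)=(K(e_1)+K(-e_1))\,T_0(x_1)\log(1/|x_2|)+O(1)\quad\text{as }x_2\to0.
$$
Hence $T=0$. The segment has zero capacity, and (a) fails.

\subsection{Outline of the proof of Theorem \ref{main}}

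A pointwise estimate shows that $p_K\le Cc^2$ for every kernel, so it is enough to prove Theorem \ref{comparison}. We first show that $\gamma_K\approx\gamma_{K,\op}$ for every kernel. The energy inequality (i) then gives (ii) and (iv), by mollification and the $T(1)$ theorem.

The main point is the converse. Suppose that there are densities $\rho$ for which $\EE_K(\rho)$ is much smaller than $\EE_L(\rho)$. We know nothing about their shape or growth. However, a dilation makes the growth and the potentials as small as we like, and does not change the ratio of the energies.

We use these densities as the successive generations of a Cantor set. Since $s<d$, the pieces of each generation can be taken tiny compared with their mutual distances. The singular integrals then become sums of independent random variables, with variances $\EE_K(\rho)$ and $\EE_L(\rho)$, and the passage from one generation to the next adds only a summable error. Repeating each density a suitable number of times makes one sum converge and the other diverge.

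\section{Symmetrization}\label{secsym}

In this section $d=2$ and $s=1$. For a non-collinear triple $z_1,z_2,z_3$, put $a_1=z_2-z_3$, $a_2=z_3-z_1$, $a_3=z_1-z_2$, and $\zeta_i=\bar a_i/a_i$. For complex kernels $A$, $B$ let
$$
q(A,B)=-\sum_{i\ne j}A(a_i)B(a_j).
$$
For $\rho\in\PP$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int(A*\rho)(B*\rho)\,\rho=\frac16\iiint q(A,B)\,\rho(z_1)\rho(z_2)\rho(z_3).
\end{equation}
We have $p_K=\frac12\sum_jq(K_j,K_j)$, and Melnikov's identity reads $c^2=q(1/z,1/\bar z)$. Therefore
\begin{equation}\label{energies}
p_K(\rho)=3\,\EE_K(\rho),\qquad c^2(\rho)=6\,\EE_{1/z}(\rho).
\end{equation}

The next lemma extends the upper estimate of \cite[Section 2]{cap}. That the Cauchy transform controls all smooth odd kernels was first proved in \cite{tolsacz}.

\begin{lemma}\label{upper}
With an absolute constant $C$, we have $|p_K|\le C\|K\|_{\mathcal C^2}^2\,c^2$. Hence $\EE_K\le C\|K\|_{\mathcal C^2}^2\,\EE_{1/z}$.
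\end{lemma}

\begin{proof}
We may assume that $K$ is scalar. Write $K(z)=f(\bar z/z)/z$, where $f$ is smooth on the unit circle, and put $g(\zeta)=\zeta f(\zeta)$. Since $\sum a_i=\sum\zeta_ia_i=0$, there is $\kappa\in\C$ such that
$$(a_1,a_2,a_3)=\kappa\,(\zeta_2-\zeta_3,\ \zeta_3-\zeta_1,\ \zeta_1-\zeta_2).$$
By the law of sines, $|\kappa|=1/c$. Substituting, and using divided differences,
$$
p_K=\frac1{\kappa^2}\,\frac{\det(1,f(\zeta_i),g(\zeta_i))_{i}}{\det(1,\zeta_i,\zeta_i^2)_{i}}
=\frac{f[\zeta_1,\zeta_2]\,g[\zeta_1,\zeta_2,\zeta_3]-g[\zeta_1,\zeta_2]\,f[\zeta_1,\zeta_2,\zeta_3]}{\kappa^2}.
$$
Divided differences of order at most $2$ on the circle are bounded by a multiple of the $\mathcal C^2$ norm.
\end{proof}

The following identities will be needed only in Section \ref{secexamples}. Put
$$u_k=(\bar z^k/z^{k+1})*\rho,\qquad k\ge0.$$

\begin{lemma}\label{null}
Let $\rho\in\PP$. If $\ell:\C\to\C$ is real linear and invertible, then $\int(\frac1\ell*\rho)^2\rho=0$. Moreover,
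$$
\int u_0^2\,\rho=\int u_0u_1\,\rho=0,\qquad\int|u_1|^2\rho\le7\int|u_0|^2\rho .
$$
\end{lemma}

\begin{proof}
For two such maps $\ell$ and $\ell'$, clearing denominators gives
$$
q(1/\ell,1/\ell')=-\frac{\big(\ell(a_1)\ell'(a_2)-\ell(a_2)\ell'(a_1)\big)^2}{\prod_i\ell(a_i)\ell'(a_i)} .
$$
This vanishes when $\ell=\ell'$, which proves the first assertion. For $|\lambda|<1$ let
$$C_\lambda=\frac1{z-\lambda\bar z}=\sum_{k\ge0}\lambda^k\frac{\bar z^k}{z^{k+1}}.$$
The coefficients of $1$ and $\lambda$ in $\int(C_\lambda*\rho)^2\rho=0$ give the two equalities. Next,
$$
q(C_\lambda,\overline{C_{\lambda'}})=c^2\,\frac{(1-\lambda\bar\lambda')^2}{\prod_i(1-\lambda\zeta_i)(1-\bar\lambda'\bar\zeta_i)} .
$$
The coefficient of $\lambda\bar\lambda'$ is $c^2(|\zeta_1+\zeta_2+\zeta_3|^2-2)\le7c^2$. Now apply \eqref{fubini}.
\end{proof}

\section{Localization and reduction to positive measures}\label{seclocal}

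We return to general $d$ and $s$. The aim of this section is the following.

\begin{prop}\label{positive}
For every kernel $K$ we have $\gamma_K\approx\gamma_{K,+}\approx\gamma_{K,\op}$.
\end{prop}

This is due to Tolsa \cite{semiad} for the Cauchy kernel, and to Volberg \cite{volberg} and Prat \cite{prat} for Riesz kernels. The method below is Tolsa's. We give the details because we need the result for kernels with no positivity and no ellipticity. We start with a variant of the localization lemma of \cite{mpv,cap}.

\begin{lemma}\label{localization}
Let $T\in\mathcal C_0^\infty(\R^d)$ satisfy $\|K*T\|_\infty\le1$ and $G(T)\le1$. Let $\vphi$ be a Lipschitz function supported on $B(z,r)$ with $\|\nabla\vphi\|_\infty\le1/r$. Then $G(\vphi T)\le C$ and $\|K*(\vphi T)\|_\infty\le C$.
\end{lemma}

\begin{proof}
As $T$ is smooth, the growth condition extends to Lipschitz test functions. If $\eta$ is supported on a ball of radius $t$, then
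$$
|\langle T,\vphi\eta\rangle|\le\min(r,t)^{s+1}(1+t/r)\|\nabla\eta\|_\infty\le2t^{s+1}\|\nabla\eta\|_\infty .
$$
If $|x-z|\ge2r$, we bound $K*(\vphi T)(x)$ by testing $T$ on $\vphi\,K(x-\cdot)$. If $|x-z|<2r$, we write
$$
K*(\vphi T)(x)=\vphi(x)\big(K*T(x)-K^r*T(x)\big)+\langle T,k\rangle,
$$
where $k(y)=(\vphi(y)-\vphi(x))K(x-y)+\vphi(x)K^r(x-y)$. The first term is at most $2$ in modulus. With $t=|x-y|$, \eqref{smooth} gives
$$
|k(y)|+t|\nabla k(y)|\le Ct^{-s}\min\big((t/r)^{\min(1,s)},\,r/t\big).
$$
Split $k$ by a partition of unity on the annuli $t\approx2^jr$, $j\in\mathbb Z$. The growth condition bounds the contribution of the $j$-th piece by $C2^{-|j|\min(1,s)}$, which is summable.
\end{proof}

The next lemma is a duality argument in the spirit of Davie and {\O}ksendal \cite{do}.

\begin{lemma}\label{dual}
If $E$ is compact and $t>\gamma_{K,+}(E)$, there is a compactly supported vector measure $\nu$ such that $\|\nu\|\le Ct$ and $U_K\nu\ge1$ on $E$. Consequently $\gamma_{K,+}\approx\gamma_{K,\op}$.
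\end{lemma}

\begin{proof}
Fix a continuous $\psi$ with $\mathbf 1_{B(0,1)}\le\psi\le\mathbf 1_{B(0,2)}$. Consider the continuous functions
$$
y\mapsto e\cdot K^r(x-y),\qquad y\mapsto r^{-s}\psi((y-x)/r),
$$
where $|e|=1$, $x\in\R^d$ and $r>0$. Every probability measure $\mu$ on $E$ gives one of them an integral larger than $1/t$, since otherwise $t\mu$ would be admissible for $\gamma_{K,+}(E)$. By the minimax theorem, some finite convex combination of them exceeds $1/t$ on all of $E$. Thus $f_1+f_2>1$ on $E$, where $f_1$ and $f_2$ are combinations of functions of the first and of the second type, with non-negative coefficients of total sum $t$.

We have $f_1=\sum_jK_j*\nu_{1,j}$, where $\nu_1$ is smooth and $\|\nu_1\|\le t$. So $|f_1|\le CU_K\nu_1$. A positive measure with $M\mu\le1$ gives mass at most $Ct$ to $\{f_2\ge1/2\}$. By Frostman's lemma, this set is covered by finitely many balls $B(x_i,r_i)$ with $\sum r_i^s\le Ct$. The measure $\nu_2=\sum r_i^s\delta_{x_i}$ satisfies $M\nu_2\ge1$ on these balls. We take $\nu=C(\nu_1,\nu_2)$.

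Now \eqref{weak} gives $\gamma_{K,\op}\le C\gamma_{K,+}$. The converse follows from \eqref{trunc} and the $T(b)$ theorem with $b=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Write $\Gamma=\gamma_{K,\op}$, and let $E^\delta$ be the closed $\delta$-neighborhood of $E$. Since $E^\delta$ is covered by $C(N)$ translates of $E^{\delta/N}$,
\begin{equation}\label{neigh}
\Gamma(E^\delta)\le C(N)\,\Gamma(E^{\delta/N}).
\end{equation}
Fix an open ball $D$ and $\delta>0$, and let
$$
B=\sup\{\gamma_K(E)/\Gamma(E^\delta):\ E\subset D\text{ compact and non-empty}\}.
$$
This number is finite. We will bound it independently of $D$ and $\delta$. That suffices, because $\gamma_{K,+}(E^\delta)\to\gamma_{K,+}(E)$ as $\delta\to0$, by weak compactness.

Mollifying an almost extremal distribution and using \eqref{neigh}, we find a compact $E\subset D$ and a smooth $T$, admissible for $\gamma_K(E)$, such that
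\begin{equation}\label{extremal}
I:=\langle T,1\rangle\ge cB\,\Gamma(E^\delta).
\end{equation}

\textit{Step 1: Whitney cubes.} Let $\nu$ be given by Lemma \ref{dual} for $E^\delta$, with $\|\nu\|\le C\Gamma(E^\delta)$. Put $\Omega=\{U_K\nu>\lambda\}$, where $\lambda$ is a small constant. This is a bounded open set containing $E^\delta$. Take its dyadic Whitney cubes $Q$, chosen so that the cubes $10Q$ have bounded overlap and a fixed dilate of $Q$ contains a point $z\notin\Omega$.

Let $x\in3Q$, $r>0$ and $r'=\max(r,l(Q))$. By \eqref{smooth},
$$
\big|K^r(x-y)\mathbf 1_{(5Q)^c}(y)-K^{r'}(z-y)\big|\le Cr'(r'+|z-y|)^{-s-1}.
$$
Hence $U_K(\nu|(5Q)^c)(x)\le CU_K\nu(z)\le C\lambda$. We fix $\lambda$ so that this is at most $1/2$. Then $U_K(\nu|5Q)\ge1/2$ on $E^\delta\cap3Q$, and \eqref{weak} gives
$$\Gamma(E^\delta\cap3Q)\le C|\nu|(5Q).$$

Let $\mathcal W$ be the family of the Whitney cubes which meet $E$. They satisfy $l(Q)\ge c\delta$, so $\mathcal W$ is finite. For $Q\in\mathcal W$ put $m_Q=\gamma_K(E\cap\overline{2Q})$. Then $m_Q\le Cl(Q)^s$. By the definition of $B$ and \eqref{neigh}, also $m_Q\le CB\,\Gamma(E^\delta\cap3Q)$. Therefore
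$$
\sum_{Q\in\mathcal W}m_Q\le CB\|\nu\|\le CI .
$$

\textit{Step 2: a measure with polynomial growth.} Let $\beta_Q$ be normalized Lebesgue measure on $Q$, and let $\mu_0=\sum_{\mathcal W}m_Q\beta_Q$. Given a large constant $\Lambda$, call \emph{heavy} the maximal dyadic cubes $P$ with $\mu_0(P)>\Lambda l(P)^s$. A heavy cube strictly contains each cube of $\mathcal W$ that it meets. For heavy $P$ put $m_P=l(P)^s$, so that
\begin{equation}\label{heavy}
\sum_{P\text{ heavy}}m_P\le CI/\Lambda .
\end{equation}
Let $\mathcal F$ consist of the heavy cubes and of the cubes of $\mathcal W$ not contained in a heavy one. This is a finite disjoint cover of $E$. Set $\mu=\sum_{\mathcal F}m_Q\beta_Q$.

If a dyadic cube $R$ lies in a cube of $\mathcal F$, then $\mu(R)\le Cl(R)^s$. Otherwise $\mu(R)\le\mu_0(R)\le\Lambda l(R)^s$. Thus $M\mu\le C\Lambda$, and $\|\mu\|\le CI$.

\textit{Step 3: the test function.} Order $\mathcal F=\{Q_1,Q_2,\dots\}$ by decreasing size. Take $0\le\psi_i\le1$, equal to $1$ on $Q_i$ and supported on $2Q_i$, with $\|\nabla\psi_i\|_\infty\le C/l(Q_i)$. Put $\psi_0=0$ and
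$$\eta_{Q_i}=\max_{j\le i}\psi_j-\max_{j<i}\psi_j.$$
The functions $\eta_Q$ add up to $1$ on $E$. Each is supported on $2Q$ and is $C/l(Q)$-Lipschitz. By Lemma \ref{localization} and the definition of $\gamma_K$, for every Lipschitz function $f$,
\begin{equation}\label{moments}
|\langle T,\eta_Qf\rangle|\le Cm_Q\sup_{2Q}\big(|f|+l(Q)|\nabla f|\big).
\end{equation}
Let $\sigma=\sum_{\mathcal F}\langle T,\eta_Q\rangle\beta_Q$. Its integral is $I$, and $|\sigma|\le C\mu$ by \eqref{moments}. Hence $\|\mu\|\approx I$, with constants independent of $\Lambda$.

We have $T-\sigma=\sum\tau_Q$, where $\tau_Q=\eta_QT-\langle T,\eta_Q\rangle\beta_Q$. Lemma \ref{localization} gives $\sup_r|K^r*\tau_Q|\le C$. Let $z_Q$ be the center of $Q$. As $\tau_Q$ has integral zero, \eqref{moments} with $f=K^r(x-\cdot)-K^r(x-z_Q)$ gives
$$
\sup_r|K^r*\tau_Q(x)|\le Cm_Q\,l(Q)\,|x-z_Q|^{-s-1},\qquad x\notin4Q .
$$
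Consequently
$$
\int U_K\sigma\,d\mu\le C\Lambda\|\mu\|+C\sum_{Q\in\mathcal F}\big(\mu(4Q)+\Lambda m_Q\big)\le C\Lambda\|\mu\| .
$$
Here we used bounded overlap for the Whitney cubes, and $\mu(4P)\le C\Lambda m_P$ for the heavy ones.

\textit{Step 4: conclusion.} We apply the $T(b)$ theorem with $b=\frac{\|\mu\|}{I}\frac{d\sigma}{d\mu}$, taking as $H$ the union of the heavy cubes. The bound for $b$ does not depend on $\Lambda$. So, by \eqref{heavy}, we can fix a constant $\Lambda$ for which $H$ satisfies the smallness hypothesis. Outside $H$ the measure $\mu$ is carried by $\Omega$. Using \eqref{weak} once more,
$$
I\le C\mu(Z)\le C\,\Gamma(\Omega)\le C\|\nu\|\le C\,\Gamma(E^\delta).
$$
By \eqref{extremal}, $B\le C$.
\end{proof}

\section{Cantor sets with independent generations}\label{seccantor}

Replacing small pieces of a measure by tiny copies of a model is an idea that Jaye and Nazarov \cite{jn} applied with a disc as the model. The almost orthogonality of the generations is also familiar from the study of planar Cantor sets \cite{mtv}. Here the models are arbitrary, and may change at every generation.

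\begin{prop}\label{cantor}
Let $K$, $L$ be kernels of degree $-s$. Let $\rho_k\in\PP$, $k\ge1$, satisfy
\begin{equation}\label{normalized}
\int\rho_k=1,\qquad M\rho_k\le1,\qquad\|K*\rho_k\|_\infty\le1,\qquad\|L*\rho_k\|_\infty\le1 .
\end{equation}
Suppose that $\sum_k\EE_K(\rho_k)\le3$, and that $W=\sum_k\EE_L(\rho_k)$ is infinite or larger than a suitable constant. Then there is a compact set $F$ with
$$\gamma_K(F)\ge c,\qquad\gamma_L(F)\le CW^{-1/2}.$$
\end{prop}

\begin{proof}
\textit{Step 1: the measure.} Choose $R_k$ with $\supp\rho_k\subset B(0,R_k-1)$. Let $0<h_k\le d^{-1/2}$ be a small number, to be fixed in terms of $k$, $\rho_k$ and $R_{k+1}$. For $p\in h_k\mathbb Z^d$, let $m_k(p)$ be the integral of $\rho_k$ over the cube with center $p$ and side $h_k$. We have $m_k(p)\le\|\rho_k\|_\infty h_k^d$ and $s<d$, so we may require that
\begin{equation}\label{separation}
m_k(p)^{1/s}R_{k+1}\le h_k/10\quad\text{for all }p .
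\end{equation}
Let $Y_1,Y_2,\dots$ be independent random points, with $Y_k=p$ with probability $m_k(p)$. Put $t_k=m_k(Y_k)^{1/s}$, $r_k=t_1\cdots t_{k-1}$, and
$$
X_k=Y_k+t_kY_{k+1}+t_kt_{k+1}Y_{k+2}+\cdots=Y_k+t_kX_{k+1}.
$$
By \eqref{separation}, $r_kR_k$ decays geometrically, the series converges, $|X_k|\le R_k$, and $|X_k-Y_k|\le h_k/10$.

Let $\mu_k$ be the law of $X_k$, and let $\mu=\mu_1$. Then $\mu_k=\sum_p\mu_{k,p}$, where the piece $\mu_{k,p}$ lies within distance $h_k/10$ of $p$. This piece is $m_k(p)$ times the image of $\mu_{k+1}$ under $y\mapsto p+m_k(p)^{1/s}y$.

We claim that $M\mu\le C$. If $r\ge h_k/4$, then
$$\mu_k(B(x,r))\le\int_{B(x,r+\sqrt d\,h_k)}\rho_k\le Cr^s.$$
If $r<h_k/4$, the ball meets at most one piece. Then $\mu_k(B(x,r))/r^s$ is zero, or equals the analogous ratio for $\mu_{k+1}$ and a ball of radius $r\,m_k(p)^{-1/s}$. Since $r_kh_k\to0$, after finitely many such reductions we are in the first case. The claim follows.

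\textit{Step 2: the singular integrals.} For $\ve\ge0$ put
$$
g_k(\ve)=\sum_{p\ne Y_k}S_{K,\ve}\mu_{k,p}(X_k),\qquad\xi_k=K*\rho_k(Y_k).
$$
If $h_k$ is small enough, then
\begin{equation}\label{riemann}
|g_k(\ve)-S_{K,\ve}\rho_k(Y_k)|\le2^{-k}\quad\text{for all }\ve\ge0 .
\end{equation}
Indeed, fix $\eta>0$ and let $h_k$ be much smaller than $\eta$. The points within distance $\eta$ of $Y_k$ contribute $O(\|\rho_k\|_\infty\eta^{d-s})$ to either term. Away from them the kernel is bounded and Lipschitz. Moreover, $\mu_k$ is obtained from $\rho_k$ by moving mass a distance $O(h_k)$, and the $O(h_k)$-neighborhood of any sphere has $\rho_k$-mass $O(h_k)$. So the remaining contributions differ by at most $C(\eta,\rho_k)h_k$. These bounds do not depend on the later generations.

Since $K$ is odd, $\int(K*\rho_k)\rho_k=0$. Thus, for small $h_k$, we also have
\begin{equation}\label{variance}
|\mathbb E\,\xi_k|\le2^{-k},\qquad\big|\mathbb E|\xi_k|^2-\EE_K(\rho_k)\big|\le2^{-k}.
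\end{equation}
We fix $h_k$ so that \eqref{separation} holds, and so that \eqref{riemann} and \eqref{variance} hold for both $K$ and $L$.

By homogeneity, and because $\mu$ has no atoms,
$$S_{K,\ve}\mu(X_1)=\sum_kg_k(\ve/r_k).$$
The points involved in the $k$-th term lie at distances between $\frac45h_kr_k$ and $2R_kr_k$ from $X_1$. These ranges are disjoint and decreasing, since $2R_{k+1}r_{k+1}\le\frac15h_kr_k$. So the truncation cuts at most one term, and every partial sum of $\sum g_k(0)$ occurs for some $\ve$. By \eqref{trunc}, \eqref{normalized} and \eqref{riemann}, a truncated term is bounded by a constant. Hence
\begin{equation}\label{walk}
\Big|S_{K,*}\mu(X_1)-\sup_n|\xi_1+\dots+\xi_n|\Big|\le C,
\end{equation}
and likewise for $L$.

\textit{Step 3: the set $F$.} The variables $\xi_k$ are independent and bounded by $1$. By \eqref{variance}, \eqref{walk} and Doob's maximal inequality,
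$$\int(S_{K,*}\mu)^2d\mu\le C\Big(1+\sum_k\EE_K(\rho_k)\Big)\le C.$$
The $T(b)$ theorem with $b=1$ gives a set $Z$ with $\mu(Z)\ge c_0$ and $\|S_K\|_{\mu|Z}\le C$.

For $L$ we use Kolmogorov's converse inequality. It states that the partial sums $\Sigma_n$ of independent real variables, centered and bounded by $2$, satisfy
$$\mathbb P\Big(\max_{n\le N}|\Sigma_n|\le\lambda\Big)\le\frac{(\lambda+2)^2}{\operatorname{Var}\Sigma_N}.$$
Apply it, after centering, to the component of the variables $L*\rho_k(Y_k)$ with the largest total variance. By \eqref{variance} and \eqref{walk},
$$
\mu(\{S_{L,*}\mu\le\lambda\})\le C(1+\lambda)^2/W .
$$
If $W$ is finite and large, the right side is at most $c_0/2$ for $\lambda=c'W^{1/2}$, with $c'$ a small constant. Then we take a compact $F\subset Z\cap\{S_{L,*}\mu>\lambda\}$ with $\mu(F)\ge c_0/4$. If $W=\infty$, then $S_{L,*}\mu=\infty$ $\mu$-almost everywhere, and we take such an $F$ inside $Z\cap\{S_{L,*}\mu=\infty\}$.

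In both cases a fixed multiple of $\mu|F$ is admissible for $\gamma_{K,\op}(F)$, while \eqref{weak} gives $\gamma_{L,\op}(F)\le CW^{-1/2}$. Proposition \ref{positive} completes the proof.
\end{proof}

\section{Proof of the main results}\label{secproof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Assume (i), and let $M\mu\le1$ and $\|S_K\|_\mu\le1$. Given a cube $Q$ and $\ve>0$, put $\sigma=\mu|Q$ and $\rho=\chi_\ve*\sigma$. Then
$$\EE_K(\rho)=\iint|K^\ve*\sigma(x+h)|^2\chi_\ve(h)\,dh\,d\sigma(x).$$
So \eqref{trunc} gives
$$
\big|\EE_K(\rho)^{1/2}-\|S_{K,\ve}\sigma\|_{L^2(\sigma)}\big|\le C\mu(Q)^{1/2},
$$
and the same holds for $L$. Hence $\|S_{L,\ve}\sigma\|_{L^2(\sigma)}\le C(1+B)\mu(Q)^{1/2}$. By the $T(1)$ theorem, $\|S_L\|_\mu\le C(1+B)$. This proves (iv). By Proposition \ref{positive}, it also proves (ii), with $A\le C(1+B)$.

Clearly (ii) implies (iii). So does (iv), by Proposition \ref{positive}.

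For the remaining implication, notice that multiplying $\rho$ by a constant does not change the ratio of the energies. Replacing $\rho$ by $\delta^d\rho(\delta\,\cdot)$ preserves its integral, multiplies the suprema of $M\rho$, $|K*\rho|$ and $|L*\rho|$ by $\delta^s$, and multiplies both energies by $\delta^{2s}$. Thus any non-zero $\rho\in\PP$ can be made to satisfy \eqref{normalized} with the same ratio of energies. In that case $\EE_L(\rho)\le1$.

Suppose that (i) fails. For each $j\ge1$ choose a density $\tilde\rho_j$ satisfying \eqref{normalized} with $\EE_L(\tilde\rho_j)>2^j\EE_K(\tilde\rho_j)$. Choose an integer $n_j$ with $1\le n_j\EE_L(\tilde\rho_j)\le2$. Let $(\rho_k)$ be the sequence in which each $\tilde\rho_j$ is repeated $n_j$ times. Then
$$\sum_k\EE_K(\rho_k)\le2,\qquad\sum_k\EE_L(\rho_k)=\infty.$$
Proposition \ref{cantor} gives a compact set with $\gamma_L(F)=0<\gamma_K(F)$. So (iii) fails.

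To compare the constants, suppose that the best constant $B$ is large. Choose $\rho$ satisfying \eqref{normalized} with $\EE_L(\rho)>(B/2)^2\EE_K(\rho)$. Repeat it $n$ times, where $B^2/4\le n\EE_L(\rho)\le B^2/2$. Continue the sequence with dilates of $\rho$ whose $K$-energies add up to at most $1$. Proposition \ref{cantor} then shows that $A\ge cB$.

We turn to the last assertion. From now on $A$ denotes an invertible linear map, and $A_\#\rho$ is the image of $\rho$ under $A$. A change of variables gives
$$\gamma_{K\circ A}(E)\approx\gamma_K(AE),\qquad\EE_{K\circ A}(\rho)=\EE_K(A_\#\rho),$$
with constants depending on $A$. By hypothesis, (iii) holds for $L=K\circ A$. Hence there is a least finite $N(A)$ such that
$$
\EE_K(A_\#\rho)\le N(A)\,\EE_K(\rho),\qquad\rho\in\PP .
$$
The function $N$ is submultiplicative and its sublevel sets are closed. By Baire's theorem it is bounded on an open subset of the orthogonal group $O(d)$. By compactness it is then bounded on all of $O(d)$.

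Let $K_1$ be a non-zero component of $K$, and let $d\theta$ be normalized surface measure on the sphere. We claim that for some $A$,
$$v=\int_{S^{d-1}}K_1(A\theta)\,\theta\,d\theta\ne0.$$
Otherwise $\int K_1(y)\,y\,e^{-\langle Py,y\rangle}dy=0$ for every positive definite matrix $P$. Differentiating in $P$, we find that $K_1(y)e^{-|y|^2}$ is orthogonal to all odd polynomials. Being odd, it is orthogonal to the even ones too. So it vanishes, which is a contradiction.

For such an $A$, integrate with respect to Haar measure to define
$$
V(x)=\int_{O(d)}K_1(AOx)\,O^{-1}v\,dO .
$$
This field is homogeneous of degree $-s$, commutes with $O(d)$, and satisfies $V(e)\cdot e=|v|^2$ for unit vectors $e$. Hence $V(x)=|v|^2x/|x|^{s+1}$. By Minkowski's inequality,
$$
\EE_V(\rho)\le|v|^2\sup_O\EE_{K\circ AO}(\rho)\le|v|^2N(A)\sup_ON(O)\;\EE_K(\rho).
$$
This is (i) for the Riesz kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
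Recall that $\gamma_{1/z}\approx\gamma$. By Lemma \ref{upper} and Theorem \ref{comparison}, every kernel satisfies $\gamma\le C\gamma_K$. So the equivalence of (a), (b), (d) and (e) follows from \eqref{energies} and Theorem \ref{comparison} with $L=1/z$.

The inequality $\gamma\le C\gamma_K$ for $K(z)=1/(Az)$ shows that the null sets of $\gamma$ are invariant. Thus (a) implies (c). The last assertion of Theorem \ref{comparison} shows that (c) implies (e).

Finally, Lemma \ref{upper} gives
$$
\EE_{K'}(\rho)^{1/2}\ge\EE_K(\rho)^{1/2}-C\|K-K'\|_{\mathcal C^2}\,\EE_{1/z}(\rho)^{1/2}.
$$
Therefore (e) is an open condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codimone}]
Lipschitz harmonic capacity is comparable to $\gamma_R$, where $R=x/|x|^d$. Let $\mu$ have growth of degree $d-1$, and suppose that $S_R$ is bounded on $L^2(\mu)$. By \cite{dt,tolsariesz} and \cite{girela}, $S_K$ is then bounded on $L^2(\mu)$ for every kernel $K$ of degree $1-d$. By Theorem \ref{comparison}, $\gamma_R\le C(K)\gamma_K$ for every such $K$.

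Taking $K=R\circ A$, we see that the null sets of $\gamma_R$ are invariant. This gives one implication. The other is the last assertion of Theorem \ref{comparison}.
\end{proof}

\begin{remark}
The rectifiability problem amounts to (b) for sets of finite length. Indeed, for such a set $\gamma(E)=0$ means that $E$ is purely unrectifiable \cite{david}. A measure on $E$ with linear growth has a bounded density with respect to $\Hu|E$. So, by Proposition \ref{positive}, $\gamma_K(E)>0$ exactly when $S_K$ is bounded on $L^2(\Hu|F)$ for some $F\subset E$ of positive length. The sets of Section \ref{seccantor} need not have finite length, and this is why our argument does not settle that problem.
\end{remark}

\section{Some remarks on particular kernels}\label{secexamples}

We work in the plane, and call a kernel \emph{good} if it satisfies the conditions of Theorem \ref{main}. By (e), this depends only on the real linear span of its components.

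\subsection{An explicit necessary condition}

Expanding in a Fourier series, we can write any kernel as
$$
K(z)=\re\frac{F_K(\bar z/z)}{z},\qquad F_K(\lambda)=\sum_{k\ge0}b_k\lambda^k,\quad b_k\in\C^m .
$$
The function $F_K$ is holomorphic in the unit disc and smooth up to the boundary.

\begin{prop}\label{ellipse}
If $K$ is good, then $F_K$ has no zeros in the closed unit disc.
\end{prop}

\begin{proof}
Let $\mathbb D$ be the unit disc. For $w\in\mathbb D$ and any kernel $A$, polar coordinates around $w$ give
$$
A*\mathbf 1_{\mathbb D}(w)=2\int_0^\pi A(e^{i\theta})\re(\bar we^{i\theta})\,d\theta .
$$
For $A=\bar z^k/z^{k+1}$ this equals $\pi\bar w$ if $k=0$, and vanishes if $k\ge1$. The case $k=1$ is the starting point of \cite{jn}.

Now let $|\alpha|<1$ and $w=z-\bar\alpha\bar z$, and let $D$ be the ellipse $\{|w|<1\}$. In the variable $w$,
$$
C_\lambda=\frac{1-|\alpha|^2}{1-\lambda\alpha}\sum_{k\ge0}\Big(\frac{\lambda-\bar\alpha}{1-\lambda\alpha}\Big)^k\frac{\bar w^k}{w^{k+1}} .
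$$
The Jacobian of $z\mapsto w$ is $1-|\alpha|^2$. Hence $C_\lambda*\mathbf 1_D=\pi\bar w/(1-\lambda\alpha)$ on $D$. This means that $u_k=\alpha^ku_0$ on $D$ for the density $\mathbf 1_D$. So $K*\mathbf 1_D=\re(F_K(\alpha)u_0)$ on $D$, and
$$\EE_K(\mathbf 1_D)\le|F_K(\alpha)|^2\,\EE_{1/z}(\mathbf 1_D).$$
By approximation, (e) applies to $\mathbf 1_D$. Thus $|F_K|$ is bounded away from zero on $\mathbb D$.
\end{proof}

\subsection{Cubic kernels}

\begin{teo}\label{cubic}
Suppose that the components of $K$ have the form $P(x)/|x|^4$, with $P$ a cubic form, and that their span has dimension at least $2$. Then $K$ is good, except possibly when this span is that of the real and imaginary parts of
$$\frac{\bar z}{z^2}-\frac\alpha z,\qquad|\alpha|\le\sqrt7 .$$
For $|\alpha|\le1$ the latter kernel is not good.
\end{teo}

\begin{proof}
The span consists of functions $\re(a/z+b\bar z/z^2)$, with $a,b\in\C$. Suppose first that it contains one with $b=0$ and $a\ne0$. By Lemma \ref{null},
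$$\int(\re au_0)^2\rho=\tfrac12|a|^2\,\EE_{1/z}(\rho),$$
so $K$ is good.

Otherwise the span has dimension $2$, and on it $a$ is a real linear function of $b$. So we may assume that
$$
K=\frac{\bar z}{z^2}-\frac\alpha z-\frac\beta{\bar z},\qquad\alpha,\beta\in\C.
$$
By Lemma \ref{null},
$$
\int(K*\rho)\,u_0\,\rho=\int(u_1-\alpha u_0-\beta\bar u_0)\,u_0\,\rho=-\beta\,\EE_{1/z}(\rho).
$$
The Cauchy-Schwarz inequality gives $\EE_K\ge|\beta|^2\EE_{1/z}$, so $K$ is good if $\beta\ne0$. If $\beta=0$, the same lemma gives $\EE_K^{1/2}\ge(|\alpha|-\sqrt7)\EE_{1/z}^{1/2}$. In this case $F_K(\lambda)=(\lambda-\alpha)(1,-i)$, and Proposition \ref{ellipse} gives the last assertion.
\end{proof}

The range $1<|\alpha|\le\sqrt7$ remains undecided. In complex notation the kernel \eqref{family} is
$$\frac14\Big(\frac{\bar z}{z^2}+\frac{4t+3}{\bar z}\Big).$$
So it is good exactly when $t\ne-3/4$. For $t$ close to $-3/4$ its symmetrization is negative on equilateral triangles, by the proof of Lemma \ref{null}.

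\subsection{Kernels supported on a cone}

\begin{prop}
Given a non-empty open cone $X=-X$ with vertex at the origin, there is a good kernel which vanishes outside $X$.
\end{prop}

\begin{proof}
Let $K_1,K_2,\dots$ be $\mathcal C^2$-dense among the real kernels which vanish outside $X$. Suppose that no $(K_1,\dots,K_n)$ is good. Choose $\rho_n\in\PP$ with $\EE_{1/z}(\rho_n)=1$ and $\EE_{K_j}(\rho_n)\le1/n$ for $j\le n$. By Lemma \ref{upper}, along a subsequence the limit
$$[A,B]=\lim_n\int(A*\rho_n)(B*\rho_n)\rho_n$$
exists for all complex kernels, and defines a $\mathcal C^2$-bounded bilinear form. Say that $A$ is \emph{null} if $[A,B]=0$ for all $B$. By the Cauchy-Schwarz inequality, this happens as soon as $[A,\bar A]=0$. In particular, every kernel which vanishes outside $X$ is null.

Let $A_\lambda=1/(x_1+\lambda x_2)$. Choose $\lambda_0\in\R$ so that the line $x_1+\lambda_0x_2=0$ lies in $X\cup\{0\}$. Let $\omega$ be real, smooth, even and homogeneous of degree $0$, equal to $1$ outside $X$ and to $0$ on a cone around this line. Then $\omega A_\lambda$ depends holomorphically on $\lambda$ in the union of the upper half-plane and a disc around $\lambda_0$.

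For $\im\lambda>0$, Lemma \ref{null} gives $[\omega A_\lambda,\omega A_\lambda]=[A_\lambda,A_\lambda]=0$. By continuity, the left side also vanishes for real $\lambda$ near $\lambda_0$. For these $\lambda$ the kernel $\omega A_\lambda$ is real, and hence null. By analytic continuation $\omega A_i$ is null, and so is $A_i=1/z$. This contradicts $[1/z,1/\bar z]=1$.
\end{proof}

\subsection{A scale invariant obstruction}

We end by showing that the converse of Proposition \ref{ellipse} is false.

\begin{prop}
There is a kernel $K$ which is not good, although $F_K$ has no zeros in the closed unit disc.
\end{prop}

\begin{proof}
Let $\nu$ be the measure on the two coordinate axes with density $|x|^{-1/3}$ with respect to length. On real kernels consider the four linear functionals
$$
J_1=\pv\!\int K(t,1)\,dt,\quad J_2=\pv\!\int K(1,t)\,dt,\quad N_i=\pv K*\nu(e_i),\ \ i=1,2,
$$
where the first two principal values are taken at infinity.

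Suppose that these functionals annihilate the components of $K$. By homogeneity and symmetry, $\pv K*\nu=0$ on the axes away from the origin. Let $\nu_\ve$ be $\nu$ multiplied by a standard smooth cutoff, which equals $1$ for $2\ve\le|x|\le1$ and vanishes unless $\ve\le|x|\le2$. On its support,
$$|\pv K*\nu_\ve(x)|\le C(1+\ve^{2/3}/|x|).$$
The square of the right side has bounded integral with respect to $\nu_\ve$. The jump of $K*\nu_\ve$ across the $i$-th axis is a multiple of $J_i$, so this potential extends continuously to the axes by its principal value. Hence
$$\lim_{\delta\to0}\EE_K(\chi_\delta*\nu_\ve)\le C.$$
On the other hand, the triples in a dyadic annulus of radius $r$, with $4\ve\le r\le1/2$, contribute at least $c\,r^{-2}(r^{2/3})^3=c$ to the curvature of $\nu_\ve$. So
$$\liminf_{\delta\to0}c^2(\chi_\delta*\nu_\ve)\ge c\log(1/\ve)$$
for small $\ve$, and (e) fails.

It remains to avoid zeros. Away from the directions of the axes, the four functionals are given by smooth functions on the circle. At angular distance $\phi$ from the vertical, those of $J_2$, $N_1$ and $N_2$ blow up like $\phi^{-1}$, $\phi^{-2/3}$ and $\phi^{-1/3}$. That of $J_1$ is bounded there, and blows up at the horizontal. So every non-trivial combination of the four is given, off the axes, by an unbounded smooth function.

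If $|\alpha|<1$, the non-zero functional $\re F_K(\alpha)$ is given by a bounded function. If $\alpha=\bar e/e$ with $|e|=1$, the functional $\re(F_K(\alpha)/e)=K(e)$ is given by point masses. Neither is a combination of the four. Thus, for each $\alpha$ in the closed disc, there is a real kernel annihilated by $J_1,J_2,N_1,N_2$ with $F_K(\alpha)\ne0$. By compactness, finitely many of these have no common zero. We take them as the components of $K$.
\end{proof}

\end{document}
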